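\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainThm}{Theorem}
\renewcommand{\themainThm}{\Alph{mainThm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\ev}{\mathrm{ev}}

\title[Real Lagrangians and the Conjugation Equation]{Quantum Cohomology of Real Lagrangians and the Conjugation Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the fixed point set of an anti-symplectic involution of a closed semipositive symplectic manifold $X$. We show that the mod 2 counts of three-pointed holomorphic discs on $R$ are the leading coefficients of equivariant Gromov--Witten classes of $X$. When $X$ is a conjugation space, this gives a degree-halving ring isomorphism from the quantum cohomology of $X$ to that of $R$. When $X$ is monotone or Fano, the discs compute the Floer cohomology ring of $R$. Haug's theorem on monotone toric manifolds of minimal Chern number at least 2 thus extends to all monotone or Fano conjugation manifolds, among them all Fano toric manifolds and all flag manifolds.
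\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Throughout, $(X,\omega)$ is a closed connected symplectic manifold of dimension $2n$, and $\tau$ is an anti-symplectic involution whose fixed point set $R$ is non-empty. Cohomology has coefficients in $\Z_2$. For an $\omega$--tame almost complex structure $J$ we put $\bar J=-\tau^*J$, and we call $J$ \emph{real} if $\bar J=J$.

\begin{defn}
The triple $(X,\omega,\tau)$ is \emph{positive} if one of the following holds:
\begin{itemize}
\item $X$ is monotone, i.e.\ $c_1$ is a positive multiple of $\omega$ on $\pi_2(X)$;
\item $X$ is a Fano manifold, $\omega$ is any K\"ahler form, and $\tau$ is anti-holomorphic.
\end{itemize}
It is \emph{semipositive} if there is a real $J_0$, which we then fix, without holomorphic spheres of negative Chern number.
\end{defn}

Positive triples are semipositive. For $J_0$ we take any real compatible structure in the monotone case, and the complex structure in the Fano case. Real projective manifolds with nef anticanonical class are semipositive too. By Lemma \ref{lem:simple}, so is every triple for which $(X,\omega)$ is semipositive in the sense of \cite{MS}, for instance whenever $2n\le 6$. We impose no condition on the minimal Chern number $C_X$ or the minimal Maslov number $N_R$.

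A disc with boundary on $R$ forms, together with its mirror image, a sphere called its \emph{double}. The Chern number of the double is the Maslov index of the disc. Let $\Gamma$ be any quotient of the group of spherical classes in $H_2(X;\Z)$ which identifies $A$ with $-\tau_*A$ and on which $\omega$ and $c_1$ are still defined. Let $\Lambda_X$ and $\Lambda_R$ be the graded Novikov rings of $(\Gamma,\omega)$ over $\Z_2$, with monomials $q^A$ and $t^A$ of degrees
\[
|q^A|=2c_1(A),\qquad |t^A|=c_1(A).
\]
Spheres are weighted by their class in $\Gamma$, and discs by the class of their double. For monotone $X$ one may identify all classes of equal Chern number, which gives Laurent polynomial rings.

Let $Y$ be a closed manifold with an involution $\tau$. Its Borel cohomology comes with restriction maps
\[
\rho:H^*_\tau(Y)\to H^*(Y),\qquad r:H^*_\tau(Y)\to H^*(Y^\tau)[u],\qquad |u|=1 .
\]
We call $a\in H^{2k}(Y)$ and $a'\in H^k(Y^\tau)$ \emph{conjugate}, written $a\sim a'$, if some $\alpha\in H^{2k}_\tau(Y)$ satisfies $\rho(\alpha)=a$ and the \emph{conjugation equation}
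\begin{equation}\label{eq:conj}
r(\alpha)=a'u^k+(\text{lower powers of }u).
\end{equation}
For example, the classes dual to a smooth real subvariety and to its real locus are conjugate \cite{vH}.

Following Hausmann, Holm and Puppe \cite{HHP}, $Y$ is a \emph{conjugation space} if $H^{\mathrm{odd}}(Y)=0$ and there are additive isomorphisms $\kappa:H^{2k}(Y)\to H^k(Y^\tau)$ and an additive section $\sigma$ of $\rho$ such that \eqref{eq:conj} holds with $\alpha=\sigma(a)$ and $a'=\kappa(a)$. The map $\kappa$ is then unique. They show that toric manifolds, polygon spaces and coadjoint orbits with the Chevalley involution are conjugation spaces. So is every compact Hamiltonian torus manifold whose torus fixed points are isolated and lie in $R$, provided $\tau(g\cdot x)=g^{-1}\cdot\tau(x)$.

\subsection{Main result}
\begin{mainThm}\label{thm:A}
Let $(X,\omega,\tau)$ be positive. Then the Floer cohomology ring $HF(R;\Lambda_R)$ is defined, and the following hold.
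\begin{enumerate}
\item There is a canonical isomorphism of $\Lambda_R$--modules
\[
H^*(R)\otimes\Lambda_R\cong HF(R;\Lambda_R).
\]
\item If $X$ is a conjugation space, then $a\,q^A\mapsto\kappa(a)\,t^A$ defines a degree-halving ring isomorphism
\[
QH(X;\Lambda_X)\cong HF(R;\Lambda_R).
\]
\end{enumerate}
\end{mainThm}

If $X$ is monotone and $N_R\ge2$, then $HF(R;\Lambda_R)$ is the Lagrangian quantum homology ring of Biran and Cornea \cite{BC,Za}, graded cohomologically. Haug's theorem \cite{Haug} is the case where $X$ is monotone and toric with $C_X\geq2$.

Part (ii) comes from a result that holds for every involution. For $A\in\Gamma$ put
\[
d=n+c_1(A),\qquad k=3n-d .
\]
Let $G_A\in H^{2k}(X^3)$ be the mod 2 three-point Gromov--Witten class. Let $D_A\in H^k(R^3)$ be its analogue for discs with three boundary marked points and double $A$. It is constructed in Section \ref{sec:involution}, along with an equivariant Gromov--Witten class $\G_A\in H^{2k}_\tau(X^3)$. The product of $QH(X;\Lambda_X)$ is $a*b=\sum_A(a*b)_A\,q^A$, where
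\begin{equation}\label{eq:product}
(a*b)_A=(\mathrm{pr}_3)_*\big((a\times b\times1)\cup G_A\big).
\end{equation}
With $D_A$ and $t^A$ in place of $G_A$ and $q^A$, the same formula defines a product on $H^*(R)\otimes\Lambda_R$. We denote the result by $QH(R;\Lambda_R)$, without presupposing associativity.

\begin{mainThm}\label{thm:B}
Let $(X,\omega,\tau)$ be semipositive.
\begin{enumerate}
\item For every $A\in\Gamma$ we have $\rho(\G_A)=G_A$ and
\[
r(\G_A)=D_A\,u^k+(\text{lower powers of }u).
\]
\item If $a\sim a'$ and $b\sim b'$, then $(a*b)_A\sim(a'*b')_A$ for every $A$.
\item If $X$ is a conjugation space, then $\kappa$ induces a ring isomorphism
\[
QH(X;\Lambda_X)\cong QH(R;\Lambda_R).
\]
\item If $X$ is positive, then the map of Theorem \ref{thm:A}(i) is a ring isomorphism
\[
QH(R;\Lambda_R)\cong HF(R;\Lambda_R).
\]
\end{enumerate}
\end{mainThm}

By (i) and (iv), the Floer ring of an \emph{arbitrary} real Lagrangian in a monotone or Fano manifold is determined by equivariant counts of spheres. Part (iii) covers all toric manifolds with nef anticanonical class, and all toric manifolds of dimension at most six.

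Two restrictions remain. We do not treat triples that fail to be semipositive, so some toric manifolds are left out. Outside the positive case, we do not identify $QH(R;\Lambda_R)$ with a Floer ring.

\begin{example}
Let $X=\mathrm{Gr}_p(\C^N)$ and $R=\mathrm{Gr}_p(\R^N)$. The map $\kappa$ takes Schubert classes to real Schubert classes. The latter therefore multiply in $HF(R;\Lambda_R)$ by the quantum Littlewood--Richardson numbers modulo 2. The presentation in \cite{ST} becomes
\[
HF(R;\Lambda_R)\cong\Z_2[w_1,\dots,w_p,t^{\pm1}]\big/(\bar w_{N-p+1},\dots,\bar w_{N-1},\ \bar w_N+t).
\]
Here the $w_i$ are the tautological Stiefel--Whitney classes, and $\sum\bar w_j$ is the formal inverse of $1+w_1+\dots+w_p$.
\end{example}

\begin{example}
Let $X$ be the toric one-point blow-up of $\C P^2$, with any toric K\"ahler form. Then $R$ is a Klein bottle and $C_X=N_R=1$. Let $E$ and $F$ be the exceptional curve and a fibre, and let $e,f\in H^1(R)$ be dual to their real loci. Batyrev's relations \cite{Ba} give
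\[
f*f=e\,t^E,\qquad e*(e+f)=t^F .
\]
\end{example}

Here is the idea behind Theorem \ref{thm:B}(i). Discs are the fixed points of the involution $v\mapsto\bar v$, $\bar v(z)=\tau v(\bar z)$, on the space of spheres. If that space were a closed manifold of dimension $2d$ with fixed set of dimension $d$, the conjugation equation would be a classical fact. It is not compact, however, and its real part has strata of codimension one. We therefore test $\G_A$ against one cycle in $R^3$ at a time. We add parameters on which the involution acts by $-1$ until the constrained moduli space has dimension one, and we show that it is then compact. Its boundary computes a coefficient of $r(\G_A)$, its fixed points are the discs, and the Borsuk--Ulam theorem compares the two counts.

\subsection{Previous results}
The Floer homology of $\R P^n$ was computed by Oh \cite{Oh}, and its ring structure by Biran and Cornea \cite{BC}. The closest earlier result is that of Haug \cite{Haug}. Hyvrier \cite{Hy} described Haug's ring through Seidel elements. Tonkonog \cite{To} and Smith \cite{Sm} used it to prove generation results, and Smith extended the isomorphism to twisted coefficients. These ring computations all concern monotone toric manifolds with $C_X\ge2$. For $C_X=1$, Alston and Amorim \cite{AA} studied the Floer cohomology of $R$ with a torus fibre.

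Additive results are known much more widely; see \cite{Fr,FOOO,IST}. The cancellation of discs against their mirror images appears in \cite{FOOO,Haug}. We claim no novelty for this mechanism, on which Theorem \ref{thm:A}(i) rests. Bai, Shelukhin, Wang and Xu \cite{BSWX} recently proved the Arnold--Givental inequality for all closed symplectic manifolds. They apply the Borel construction and localization to the involution above, acting on loops, and do not construct the Floer ring of $R$. Our contribution concerns the product. Its classical model is the work of Borel and Haefliger \cite{BH}, in the equivariant form given by \cite{HHP,vH}.

Our proof does not require the integrable complex structure to be regular. This matters even in the toric case, because the regularity statement \cite[Theorem 5.1]{Haug}, in its arXiv version, fails for the one-point blow-up of $\C P^3$. There $C_X=2$, and the double cover of a line in the exceptional divisor pulls $TX$ back to a bundle with a summand $\mathcal O(-2)$. Theorem \ref{thm:A} confirms Haug's main theorem in such cases as well.

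\subsection{Organisation of the paper}
Section \ref{sec:topology} contains two lemmas on conjugate classes. Section \ref{sec:real} supplies the dimension estimates for real almost complex structures. The core of the paper is Section \ref{sec:involution}, which establishes the conjugation equation for $\G_A$. Section \ref{sec:floer} relates disc counts to Floer cohomology, and Section \ref{sec:proofs} deduces the theorems.

\section{Conjugate Classes}\label{sec:topology}

\begin{lem}\label{lem:push}
Let $a\sim a'$ and $b\sim b'$ on $X$, and $g\sim g'$ on $X^3$. Then
\[
(\mathrm{pr}_3)_*\big((a\times b\times1)\cup g\big)\ \sim\ (\mathrm{pr}_3)_*\big((a'\times b'\times1)\cup g'\big).
\]
\end{lem}

\begin{proof}
Multiply the three equivariant classes witnessing the hypotheses. This gives a class $\xi\in H_\tau^{2j}(X^3)$, for some $j$, which witnesses
\[
(a\times b\times1)\cup g\ \sim\ (a'\times b'\times 1)\cup g'.
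\]
Let $\gamma\in H_\tau^{2(j-2n)}(X)$ be its integral over the first two factors. Fibre integration commutes with $\rho$.

The localization formula \cite{AP} gives $r(\gamma)=(\mathrm{pr}_3)_*(r(\xi)/e)$ in $H^*(R)[u^{\pm1}]$, where $e$ is the equivariant Euler class of the normal bundle of $R^2\subset X^2$. We have $e=\sum_i w_i\,u^{2n-i}$, where the $w_i$ are the Stiefel--Whitney classes of that bundle. So $1/e$ equals $u^{-2n}$ plus lower powers of $u$. Hence $r(\gamma)$ has degree at most $j-2n$ in $u$, and the coefficient of $u^{j-2n}$ is the required class.
\end{proof}

The next argument is taken from \cite[Section 3]{HHP}.

\begin{lem}\label{lem:graph}
On a conjugation space, $a\sim a'$ if and only if $a'=\kappa(a)$.
\end{lem}

\begin{proof}
One direction holds by definition. For the other, let $\alpha$ witness $a\sim a'$, with $|a|=2k$. By Leray--Hirsch,
\[
\alpha=\sum_{j\le k}\sigma(a_j)\,u^{2k-2j},\qquad |a_j|=2j,\quad a_k=a .
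\]
If $j$ is minimal with $a_j\ne0$, then $r(\alpha)$ has the non-zero leading term $\kappa(a_j)u^{2k-j}$. Thus \eqref{eq:conj} forces $a_j=0$ for $j<k$. It follows that $\alpha=\sigma(a)$ and $a'=\kappa(a)$.
\end{proof}

\section{Real Curves and Regularity}\label{sec:real}

Fix an area bound $K$. In this section and the next, a \emph{$J$--sphere} is a non-constant $J$--holomorphic sphere of area at most $K$. By Gromov compactness, $J_0$ has a neighbourhood $\U$ among tame structures such that no $J\in\U$ has a $J$--sphere of negative Chern number. We take $\U$ invariant under $J\mapsto\bar J$ and convex in the chart $J\mapsto(J+J_0)^{-1}(J-J_0)$, in which this involution is linear.

In the positive case no area bound is needed, and we arrange that all spheres have positive Chern number. For monotone $X$, let $\U$ consist of all tame structures. For Fano $X$, use the fact that a K\"ahler form representing $c_1$ tames all structures near $J_0$.

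A set \emph{has dimension at most $s$} if it is covered by countably many smooth maps from manifolds of dimension at most $s$. Transversality to the set means transversality to these maps.

\subsection{Simple spheres}
Let $J$ be real. A simple $J$--sphere $w$ is \emph{invariant} if $\tau$ preserves its image. In that case $\tau\circ w=w\circ\iota$ for a unique anti-holomorphic involution $\iota$ of the domain. We call the points $z$ and $\iota(z)$ \emph{conjugate}, and we call $z$ \emph{real} if $\iota(z)=z$. A non-invariant sphere has no real points. Evaluation at a real point is regarded as a map to $R$, and evaluation at any other point as a map to $X$.

\begin{lem}\label{lem:simple}
Consider tuples of simple spheres with images $C_i$, such that $C_j\neq C_i$ and $C_j\ne\tau C_i$ for $i\neq j$. Let each sphere carry finitely many distinct, pairwise non-conjugate marked points.

For generic real $J$, the tuples of a given type form a manifold modulo reparametrisation. A sphere of Chern number $c$ contributes $n+c-3$ to its dimension if it is invariant, and $2(n+c-3)$ otherwise. A marked point contributes $1$ if it is real, and $2$ otherwise. The total evaluation map is transverse to any prescribed countable family of submanifolds.
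\end{lem}

\begin{proof}
This is the argument of \cite[Sections 3.2 and 3.4]{MS}; see \cite{Zi} for real versions. By Sard--Smale, it suffices to show that the universal moduli space is regular and that its evaluation map is a submersion. If this fails, there is a non-zero collection of $(0,1)$--forms $\eta_i$ which solve the adjoint equations away from the marked points and their conjugates, and which annihilate all real variations of $J$. On an invariant sphere, $\eta_i$ is equivariant.

Distinct simple spheres meet in a countable set, and $w_i^{-1}(R)$ is nowhere dense. Hence $w_i$ has a non-empty open set of injective points whose images avoid $R$, all $C_j$ and $\tau C_j$ with $j\ne i$, and also $\tau C_i$ if $w_i$ is not invariant. Near such an image point we may vary $J$ arbitrarily and extend the variation by symmetry. The reflected part either misses all the spheres or doubles the pairing with $\eta_i$. So $\eta_i$ vanishes on an open set, and then identically by unique continuation. This is a contradiction.

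The dimensions are the Fredholm indices $n+c$ and $2n+2c$, minus the dimensions of the reparametrisation groups.
\end{proof}

In particular, a simple sphere for a generic real $J$ has $c\geq3-n$. This shows that semipositivity in the sense of \cite{MS} implies ours. From now on $J\in\U$ is real and generic.

\begin{cor}\label{cor:sweep}
For $c\in\{0,1\}$ let $\Sigma_c$ be the union of all $J$--spheres of Chern number $c$. Then
\[
\dim\Sigma_c\le 2n+2c-4,\qquad \dim(\Sigma_c\cap R)\le n+c-2 .
\]
\end{cor}

\begin{proof}
It suffices to consider simple spheres. The non-invariant ones sweep out dimension $2n+2c-4$. The invariant ones sweep out dimension $n+c-1$, which is no larger because they exist only if $n+c\ge3$. Real points sweep out dimension $n+c-2$. For any other point, lying in $R$ is a condition of codimension $n$, which leaves dimension at most $n+2c-4$.
\end{proof}

\subsection{Chains of spheres}
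For $c\ge0$, let $Y_c\subset R\times X$ be the set of pairs $(p,x)$ with $p\neq x$ which are joined by a chain of $J$--spheres of total Chern number at most $c$. Put
\[
\lambda(c)=\max(2c-1,0),
\]
and note that $\lambda(c)+\lambda(c')\le\lambda(c+c')$.

\begin{lem}\label{lem:chain}
We have $\dim Y_c\le n+\lambda(c)$ and $\dim\big(Y_c\cap(R\times R)\big)\le n+c-1$.
\end{lem}

\begin{proof}
Join $p$ to $x$ by simple spheres $C_1,\dots,C_\ell$ of Chern numbers $c_j\geq 0$, with $\sum c_j\le c$ and $\ell\ge1$ minimal. Each sphere has an entry point and an exit point.

Since $\tau p=p$, we may reflect any initial segment of the chain. If $C_j=\tau C_i$ with $i<j$, then reflecting the first $i$ spheres produces a repetition, and a chain with a repetition can be shortened. If the entry and exit points of $C_j$ are conjugate, we can reflect the first $j-1$ spheres and drop $C_j$. If they are equal, we simply drop $C_j$. By minimality none of this happens, so Lemma \ref{lem:simple} applies.

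Regard $p$ as a real point which is joined to $C_1$ by a node. Call a node \emph{real} if both of its points are real. A real node is a condition of codimension $n$, and any other node has codimension $2n$. We start with $p$, which varies in dimension $n$, and attach the spheres one at a time. Attaching $C_j$ changes the dimension by
\[
\begin{array}{ll}
2c_j-2 & \text{if $C_j$ is not invariant,}\\
c_j-1+e_j & \text{if $C_j$ is invariant and its entry node is real,}\\
c_j-1+e_j-n & \text{if $C_j$ is invariant and its entry node is not real.}
\end{array}
\]
Here $e_j$ is the number of non-real points among the entry and exit points of $C_j$. We have $e_j\le1$ in the second line and $e_j\le2$ in the third. Each change is therefore at most $\lambda(c_j)$, which proves the first bound.

Now let $x\in R$. If $c>n$, the second bound holds because $\dim(R\times R)=2n$. So assume $c\le n$, whence $\lambda(c)\le n+c-1$. There are three cases.
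\begin{itemize}
\item If the last exit point is not real, then $x\in R$ is a further condition of codimension $n$. The dimension is at most $\lambda(c)$.
\item If the last exit point is real but some node is not, consider the last such node. The sphere following it has a real exit point, so it changes the dimension by at most $c_j-n$. Again the total is at most $\lambda(c)$.
\item Otherwise all points are real, and the dimension is
\begin{equation}\label{eq:realchain}
n+\textstyle\sum_j c_j-\ell\ \le\ n+c-1 .
\end{equation}
\end{itemize}
This proves the second bound.
\end{proof}

\subsection{The perturbed equation}
Let $\nu$ be a $C^0$--small inhomogeneous term on $\C P^1\times X$, as in \cite{RT}. We consider the equation
\begin{equation}\label{eq:CR}
\bar\partial_Jv=\nu(z,v),\qquad v:\C P^1\to X .
\end{equation}
Define $\bar\nu$ by composing $\nu(\bar z,\tau x)$ with the differentials of $\tau$ and of complex conjugation. Then $v\mapsto\bar v$ takes solutions for $(J,\nu)$ to solutions for $(\bar J,\bar\nu)$, and it preserves their class in $\Gamma$. We call $\nu$ and $v$ \emph{real} if $\bar\nu=\nu$ and $\bar v=v$, respectively.

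For real $(J,\nu)$, restriction to the upper hemisphere identifies real solutions with solutions on the disc having boundary on $R$. We fix three points $z_1,z_2,z_3\in\R P^1$ and write $\ev(v)=(v(z_1),v(z_2),v(z_3))$.

\begin{lem}\label{lem:main}
For generic real $\nu$, the real solutions of class $A$ form a regular manifold of dimension $n+c_1(A)$. The non-real solutions form a regular manifold of dimension $2n+2c_1(A)$. The maps $\ev$ and $(v,z)\mapsto(\ev(v),v(z))$, where $z\neq z_i$, are transverse to any prescribed countable family of maps. Here evaluation takes values in $R$ if both $v$ and the point are real, and in $X$ otherwise.
\end{lem}

\begin{proof}
If $v$ is real, choose a small disc $V$ in the open upper hemisphere. If $v$ is not real, choose a small such disc on which $v\neq\bar v$. Vary $\nu$ arbitrarily near the graph of $v|_V$ and extend the variation by symmetry. In the non-real case, the reflected part misses the graph of $v$. In both cases, a cokernel element of the universal problem with evaluation constraints vanishes on $V$, and hence everywhere. Sard--Smale completes the proof.
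\end{proof}

\section{The Involution on the Moduli Space}\label{sec:involution}

Fix $A\in\Gamma$ and an area bound $K>\omega(A)$. We take all inhomogeneous terms so small that bubbles have area at most $K$.

\subsection{The equivariant class}
We now allow data $(J,\nu)$ in which $J$ depends on $z\in\C P^1$, with values in $\U$. The involution acts on such a $J$ by $\bar J_z=\overline{J_{\bar z}}$. We use the following standard result \cite{RT}, \cite[Section 6.7]{MS}.

\begin{thm}\label{thm:RT}
For a generic family of data $(J_b,\nu_b)$ over a manifold $P$, the pairs $(b,v)$ in which $v$ solves \eqref{eq:CR} in class $A$ form a regular manifold $\M(P)$ of dimension $\dim P+2d$. The limit set of $(b,\ev):\M(P)\to P\times X^3$ has dimension at most $\dim P+2d-2$. If $P$ is a point, this pseudocycle is Poincar\'e dual to $G_A$.
\end{thm}

The references treat a point and an interval. They use semipositivity only to exclude spheres of negative Chern number, and these are absent throughout $\U$. A general $P$ therefore just adds $\dim P$ to every dimension in the proof.

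A family over a symmetric subset of $\R^m$ is \emph{equivariant} if $(J_{-b},\nu_{-b})=(\bar J_b,\bar\nu_b)$. Away from $b=0$, this condition does not restrict local perturbations. So Theorem \ref{thm:RT} holds for generic equivariant families over $S^{m-1}$, and we obtain a mod 2 pseudocycle
\[
\M(S^{m-1})/\Z_2\longrightarrow (S^{m-1}\times X^3)/\Z_2
\]
of codimension $6n-2d=2k$.

Any two equivariant families are equivariantly homotopic, so the Poincar\'e dual class does not depend on the family. These classes are compatible with restriction to equators. They therefore define a class
\[
\G_A\in H^{2k}_\tau(X^3),\qquad\text{with }\rho(\G_A)=G_A ,
\]
where the last equation is the case $m=1$. If $\G_A\neq0$, then letting the data tend to $(J_0,0)$ shows that $A$ is represented by a stable $J_0$--holomorphic map. This gives the finiteness required of Novikov coefficients.

\subsection{Counting fixed points}
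Let $J$ be a generic real structure, independent of $z$. Let $f_i:Z_i\to R$, $i=1,2,3$, be mod 2 pseudocycles, and let $f:Z\to R^3$ be their product. Such products span $H_*(R^3)$. We choose each $f_i$, together with its limit set, transverse to $\Sigma_0\cap R$ and to the projections $(p,x)\mapsto p$ of the sets in Lemma \ref{lem:chain}. We then choose a generic real $\nu$. Put
\[
\mathcal F(Z)=\{(v,y)\mid v\text{ a real solution of class }A,\ y\in Z,\ \ev(v)=f(y)\}.
\]
By Lemma \ref{lem:main}, this is a manifold of dimension $\dim Z-k$.

\begin{prop}\label{prop:key}
If $\dim Z\le k$, then $\mathcal F(Z)$ is finite and
\[
\langle r(\G_A),[Z]\rangle=\#_{\Z_2}\mathcal F(Z)\cdot u^{2k-\dim Z}.
\]
\end{prop}

In particular, for $\dim Z=k$ the parity of $\mathcal F(Z)$ is a linear function of $[Z]$ which does not depend on $J$ or $\nu$. We define $D_A\in H^k(R^3)$ by
\[
\langle D_A,[Z]\rangle=\#_{\Z_2}\mathcal F(Z).
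\]

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $m=2k-\dim Z+1\geq1$. Extend $(J,\nu)$ to an equivariant family over the closed unit ball $B^m$, with value $(J,\nu)$ at $b=0$. Choose it generic over $B^m\smallsetminus\{0\}$ and over $S^{m-1}$. Then choose a family $\phi_b$ of diffeomorphisms of $X^3$ with $\phi_0=\mathrm{id}$ and $\phi_{-b}=\tau\phi_b\tau$, again generic over these two sets. Define
\[
W=\{(b,v,y)\in\M(B^m)\times Z\mid \ev(v)=\phi_b(f(y))\}.
\]
The virtual dimension of $W$ is $m+2d+\dim Z-6n=1$. The involution $(b,v,y)\mapsto(-b,\bar v,y)$ acts on $W$ with fixed point set $\{0\}\times\mathcal F(Z)$.

All other points of $W$ are regular. For $b\ne0$ this holds by genericity, and for $b=0$ by Lemma \ref{lem:main}. Let $\partial W$ be the part of $W$ with $|b|=1$. Then $\partial W/\Z_2$ is the intersection of the pseudocycle defining $\G_A$ with a generic deformation of $\R P^{m-1}\times Z$. Hence
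\begin{equation}\label{eq:boundary}
\langle r(\G_A),[Z]\rangle=\#_{\Z_2}(\partial W/\Z_2)\cdot u^{m-1}.
\end{equation}

\smallskip
\emph{Step 1: $W$ is compact.}
Over $B^m\smallsetminus\{0\}$, the limit sets of the two pseudocycles have codimension two and do not contribute, by the choice of $\phi_b$. So consider a sequence in $W$ with $b\to0$.

A subsequence Gromov converges to a solution $v$ for $(J,\nu)$ with trees of $J$--spheres attached. The images of the marked points converge to points $p_i\in\overline{f_i(Z_i)}\subset R$. Let $c\ge0$ be the total Chern number of the bubbles, and let $c_i$ be that of the tree at $z_i$. Put $I=\{i\mid v(z_i)\ne p_i\}$. Then
\[
(p_i,v(z_i))\in Y_{c_i}\ \text{ for } i\in I,\qquad \textstyle\sum_{i\in I}c_i\le c .
\]
In the counts below we assume $p_i\in f_i(Z_i)$. If instead some $p_i$ comes from the limit set of $Z_i$, the counts drop by at least two and are negative in every case.

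The chains at different marked points need not be transverse to one another. Lemma \ref{lem:main} makes $\ev$ transverse to the product of the three constraints, and this is all we use.

Suppose first that $v$ is real. By Lemmas \ref{lem:chain} and \ref{lem:main}, $v$ lies in a set of dimension at most
\[
(d-c)+\dim Z-3n+\sum_{i\in I}(c_i-1)=(\dim Z-k)-\Big(c-\sum_{i\in I}c_i\Big)-|I| .
\]
This is negative unless $\dim Z=k$, $I=\emptyset$ and $c=0$. In that case $v$ is a rigid constrained real solution, and a bubble would force it to meet $\Sigma_0$. By Corollary \ref{cor:sweep}, the expected dimension of such an incidence is
\begin{itemize}
\item at most $1+(n-2)-n$ at an unmarked point of $\R P^1$,
\item at most $2+(2n-4)-2n$ at a non-real point,
\item at most $-2$ at $z_i$, because $f_i^{-1}(\Sigma_0)$ has codimension at least two.
\end{itemize}
These numbers are negative, so there is no bubble.

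Suppose next that $v$ is not real. Then $v$ lies in a set of dimension at most
\[
2(d-c)+\dim Z-6n+\sum_{i\in I}\lambda(c_i)\ \le\ 1-m-2c+\lambda(c).
\]
This is negative unless $c=0$ and $m=1$. But $m=1$ means $2k=\dim Z\le k$, so that $\dim Z=0$. The points $p_i$ then lie outside $\Sigma_0$, and no bubble forms at a marked point. Thus $v$ is a rigid constrained solution, and it misses $\Sigma_0$ since $2+(2n-4)-2n<0$. Again there is no bubble.

Hence $W$ is compact. Its fixed point set is closed and discrete, so $\mathcal F(Z)$ is finite.

\smallskip
\emph{Step 2: the local picture at a fixed point.}
Near a fixed point, $W$ is the zero set of
\[
(b,v,y)\longmapsto\big(\bar\partial_{J_b}v-\nu_b(v),\ \ev(v)-\phi_b(f(y))\big).
\]
Use charts and trivialisations built from a $\tau$--invariant metric. This expression then becomes an equivariant Fredholm map of index one between Banach spaces with linear involutions.

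On the invariant subspaces, its derivative is the linearisation of the problem defining $\mathcal F(Z)$, which is an isomorphism. The involution therefore acts by $-1$ on the kernel and the cokernel. Call their dimensions $s+1$ and $s$. Lyapunov--Schmidt reduction with invariant complements identifies $W$, near the fixed point, with the zero set of a smooth \emph{odd} map
\[
g:(\R^{s+1},0)\to(\R^s,0).
\]
All zeros of $g$ other than the origin are regular.

For almost every small radius, the restriction of $g$ to the sphere of that radius is transverse to zero. It defines a section of the sum of $s$ tautological line bundles over $\R P^s$. This bundle has $w_s\ne0$, so the sphere contains an odd number of antipodal pairs of zeros.

\smallskip
\emph{Step 3: the count.}
Remove such a small ball around every fixed point, and divide by the involution. What remains is a compact one-dimensional manifold. Its boundary consists of $\partial W/\Z_2$ and of an odd number of points for each element of $\mathcal F(Z)$. Hence
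\[
\#_{\Z_2}(\partial W/\Z_2)=\#_{\Z_2}\mathcal F(Z),
\]
and the proposition follows from \eqref{eq:boundary}.
\end{proof}

\section{The Floer Moduli Spaces}\label{sec:floer}

\subsection{Definitions}
In this section $X$ is positive and $J\in\U$ is a generic real structure. For a generic Hamiltonian $H$, let $CF(H)$ be the free $\Lambda_R$--module on the chords of $H$ with ends on $R$ which are contractible relative to $R$. Fix a cap for each chord. A solution of a Floer equation closes up with the caps to form a disc. We weight the solution by $t^A$, where $A$ is the double of that disc.

We consider the usual moduli spaces defining the differential, the continuation maps, the triangle product and the PSS maps, as well as the homotopies between their compositions \cite{Oh,PSS,Al}. The domains are discs with strip-like ends and boundary marked points. The marked points are constrained by gradient trajectories in $R$, which may be perturbed generically when they have finite length.

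We require the domain-dependent almost complex structures to take values in $\U$ and to \emph{equal $J$ along the boundary}. Otherwise all data are generic. Variations in the interior make the main components regular, and make their evaluation maps transverse to the spaces of Lemma \ref{lem:simple}.

By Corollary \ref{cor:sweep} and genericity, no sphere of Chern number one meets a chord. Moreover, the ends of the chords are regular values of the evaluation map on real points of simple invariant spheres of Chern number two.

\subsection{Bubbling}
\begin{lem}\label{lem:bubble}
No bubbling occurs in the zero-dimensional moduli spaces. In the one-dimensional ones, the ends at which bubbling occurs come in pairs of equal weight.
\end{lem}

\begin{proof}
Consider a limit whose bubbles have total Maslov index $\mu\ge1$, where a sphere counts twice its Chern number. Removing the bubbles lowers the index by $\mu$.

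The double of a non-constant disc bubble covers a simple invariant sphere, and the boundary of the disc goes to real points of that sphere. Suppose a marked point moves onto a bubble tree and its image differs from that of the attaching point. Then the two images are joined by a chain of $\ell\geq1$ distinct simple invariant spheres with real nodes. If this chain has Chern number $c$, then by \eqref{eq:realchain} it restores $c-\ell$ dimensions. The same count applies to a chain inserted at a node. The Chern numbers of all such chains add up to at most $\mu$.

So bubbling lowers the dimension by at least one, as does breaking along a non-constant strip. Leaving constant strips aside for the moment, we find no bubbling in dimension zero. In dimension one there is no simultaneous breaking, and only two possibilities remain:
\begin{itemize}
\item[(a)] a single disc of Maslov index one, attached at an unmarked boundary point;
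\item[(b)] a single disc with simple double, which carries one marked point.
\end{itemize}
Indeed, a multiple cover, a longer chain or a further bubble costs another dimension. So does a disc of Maslov index one through the image of a marked point of a rigid main component, since $\dim(\Sigma_1\cap R)<n$.

Since spheres of Chern number one miss the chords, the bubbles on a constant strip have total Maslov index at least two. Such a strip can therefore occur only as the entire limit of a sequence of strips of index two. For the same reason, its bubble must be
\begin{itemize}
\item[(c)] a single disc of Maslov index two with simple double, attached at an end of the chord.
\end{itemize}

In all three cases the components are regular and the matching conditions are transverse. By the gluing theorem for boundary nodes \cite[Section 4]{BC}, and \cite{Oh} in case (c), each such configuration is the limit of exactly one end.

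Now replace the disc by the other half of its double, keeping the boundary node and the marked point. This is an involution on the set of configurations, and it preserves the weight. It has no fixed points. For if the two halves were reparametrisations of each other, the double would be nowhere injective, whereas it is simple.
\end{proof}

The same proof applies when the structure on the boundary moves along a generic path of real structures in $\U$. One uses Lemma \ref{lem:simple} with one additional parameter.

\subsection{Comparison with the disc count}
\begin{prop}\label{prop:PSS}
The ring $HF(R;\Lambda_R)$ is defined, and the PSS map
\[
\Phi:H^*(R)\otimes\Lambda_R\to HF(R;\Lambda_R)
\]
is an isomorphism. It commutes with continuation maps and satisfies $\Phi(a*b)=\Phi(a)\cdot\Phi(b)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:bubble}, bubbling contributes nothing modulo 2 to the boundary of any one-dimensional moduli space. Every identity that is obtained by counting such boundary points in the absence of bubbles therefore remains valid.

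Thus the differential squares to zero, the continuation maps are isomorphisms on cohomology, and the triangle product is well defined and associative. The maps $\Phi$ and $\Psi$, which count half-planes attached to one gradient half-line, are chain maps from and to the ordinary Morse complex of $R$. On cohomology they commute with continuation maps, including those that change $J$ or the Morse data.

The composition $\Phi\Psi$ counts two half-planes joined by a broken gradient line. Shrink the line to a point and glue the resulting node. This yields a continuation map from $CF(H)$ to itself, so $\Phi\Psi=\mathrm{id}$ on cohomology.

Gluing along the chord instead shows that $\Psi\Phi$ counts discs with two boundary marked points. We may deform the data to $(J,\nu)$ with $\nu$ arbitrarily small. For a fixed class $A$ with $\omega(A)\le0$, the solutions are then close to constants. They occur only for $A=0$, where they contribute the identity. Hence $\Psi\Phi$ is the identity plus terms of positive area, and so it is invertible over $\Lambda_R$. It follows that $\Phi$ is an isomorphism with inverse $\Psi$.

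Finally, glue three half-planes to a triangle and deform the data to a generic real pair $(J,\nu)$. This shows that $\Psi(\Phi(a)\cdot\Phi(b))$ counts discs whose three boundary marked points lie on Morse cycles. Morse cycles define pseudocycles \cite{Sch}, and the discs are the halves of the real solutions of \eqref{eq:CR}. So these counts are the numbers $\#_{\Z_2}\mathcal F(Z)$ that define $D_A$. Therefore $\Psi(\Phi(a)\cdot\Phi(b))=a*b$.
\end{proof}

If $X$ is monotone and $N_R\geq2$, our data are a special case of those used in the usual definition of Floer cohomology. The ring $HF(R;\Lambda_R)$ is then the usual one, which is isomorphic to the Biran--Cornea ring by \cite{BC,Za}.

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:B}}
We saw in Section \ref{sec:involution} that $\rho(\G_A)=G_A$. If $k<0$, all three classes in (i) vanish. Otherwise write
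\[
r(\G_A)=\sum_j g_j\,u^{2k-j},\qquad g_j\in H^j(R^3).
\]
For $\dim Z<k$ the set $\mathcal F(Z)$ is empty, so Proposition \ref{prop:key} gives $g_j=0$ for $j<k$. For $\dim Z=k$ it gives $g_k=D_A$. This proves (i), and in particular $G_A\sim D_A$.

Part (ii) follows by applying Lemma \ref{lem:push} to \eqref{eq:product}, with $g=G_A$ and $g'=D_A$.

If $X$ is a conjugation space, then $a\sim\kappa(a)$ and $b\sim\kappa(b)$. By (ii) and Lemma \ref{lem:graph},
\[
\kappa\big((a*b)_A\big)=\big(\kappa(a)*\kappa(b)\big)_A\qquad\text{for all }A\in\Gamma .
\]
The bijection $a\,q^A\mapsto\kappa(a)\,t^A$ is therefore multiplicative, which proves (iii). Part (iv) is Proposition \ref{prop:PSS}. \qed

\subsection{Proof of Theorem \ref{thm:A}}
The existence of the Floer ring and part (i) are contained in Proposition \ref{prop:PSS}. The isomorphism is canonical because it commutes with all continuation maps. The isomorphism in (ii) is the composition of those in parts (iii) and (iv) of Theorem \ref{thm:B}. \qed

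\begin{thebibliography}{BSWX}

\bibitem[AA]{AA} G.~Alston and L.~Amorim, \emph{Floer cohomology of torus fibers and real Lagrangians in Fano toric manifolds}, arXiv:1003.3651.

\bibitem[Al]{Al} P.~Albers, \emph{A Lagrangian Piunikhin--Salamon--Schwarz morphism and two comparison homomorphisms in Floer homology}, Int. Math. Res. Not. (2008).

\bibitem[AP]{AP} C.~Allday and V.~Puppe, \emph{Cohomological Methods in Transformation Groups}, Cambridge Univ. Press, 1993.

\bibitem[Ba]{Ba} V.~Batyrev, \emph{Quantum cohomology rings of toric manifolds}, Ast\'erisque 218 (1993), 9--34.

\bibitem[BC]{BC} P.~Biran and O.~Cornea, \emph{Quantum structures for Lagrangian submanifolds}, arXiv:0708.4221.

\bibitem[BH]{BH} A.~Borel and A.~Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France 89 (1961), 461--513.

\bibitem[BSWX]{BSWX} S.~Bai, E.~Shelukhin, Y.~Wang and G.~Xu, \emph{A proof of the Arnold--Givental conjecture}, arXiv:2608.27242.

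\bibitem[FOOO]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, Chapter 8 of the preprint version of \emph{Lagrangian Intersection Floer Theory: Anomaly and Obstruction}, unpublished.

\bibitem[Fr]{Fr} U.~Frauenfelder, \emph{The Arnold--Givental conjecture and moment Floer homology}, Int. Math. Res. Not. (2004), 2179--2269.

\bibitem[Ha]{Haug} L.~Haug, \emph{On the quantum homology of real Lagrangians in Fano toric manifolds}, arXiv:1108.5605.

\bibitem[HHP]{HHP} J.-C.~Hausmann, T.~Holm and V.~Puppe, \emph{Conjugation spaces}, Algebr. Geom. Topol. 5 (2005), 923--964.

\bibitem[Hy]{Hy} C.~Hyvrier, \emph{Lagrangian circle actions}, arXiv:1307.8196.

\bibitem[IST]{IST} H.~Iriyeh, T.~Sakai and H.~Tasaki, \emph{Lagrangian Floer homology of a pair of real forms in Hermitian symmetric spaces of compact type}, arXiv:1108.0260.

\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.

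\bibitem[Oh]{Oh} Y.-G.~Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I, II}, Comm. Pure Appl. Math. 46 (1993), 949--1012; Addendum, ibid. 48 (1995), 1299--1302.

\bibitem[PSS]{PSS} S.~Piunikhin, D.~Salamon and M.~Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, in: Contact and Symplectic Geometry, Cambridge Univ. Press, 1996, 171--200.

\bibitem[RT]{RT} Y.~Ruan and G.~Tian, \emph{A mathematical theory of quantum cohomology}, J. Differential Geom. 42 (1995), 259--367.

\bibitem[Sch]{Sch} M.~Schwarz, \emph{Equivalences for Morse homology}, Contemp. Math. 246 (1999), 197--216.

\bibitem[Sm]{Sm} J.~Smith, \emph{Hochschild cohomology of the Fukaya category via Floer cohomology with coefficients}, SIGMA (2026), Paper 013; arXiv:2308.03438.

\bibitem[ST]{ST} B.~Siebert and G.~Tian, \emph{On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. 1 (1997), 679--695.

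\bibitem[To]{To} D.~Tonkonog, \emph{The closed-open string map for $S^1$-invariant Lagrangians}, arXiv:1504.01621.

\bibitem[vH]{vH} J.~van Hamel, \emph{Geometric cohomology frames on Hausmann--Holm--Puppe conjugation spaces}, Proc. Amer. Math. Soc. 135 (2007), 1557--1564.

\bibitem[Za]{Za} F.~Zapolsky, \emph{The Lagrangian Floer-quantum-PSS package and canonical orientations in Floer theory}, arXiv:1507.02253.

\bibitem[Zi]{Zi} A.~Zinger, \emph{Real Ruan--Tian perturbations}, arXiv:1701.01420.

\end{thebibliography}

\end{document}
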